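# The Wigner negativity of two superposed nonlinear coherent states and its relation to photon statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how negative the Wigner function of two superposed, out-of-phase nonlinear coherent states is. For a broad class of nonlinearity functions, its $L^1$ norm is fixed at all amplitudes, up to constant factors, by the mean and variance of the photon number. We find the exact leading term in the sub-Poissonian, Poissonian and super-Poissonian regimes. For a phase difference $\frac\pi2$ we also prove negativity, and an optimal lower bound, for every positive nonlinearity function. The results are applied to harmonious states, $SU(1,1)$ coherent states and the motion of a trapped ion. In the first two cases the negativity grows as the square root of the photon number, whereas for ordinary coherent states it saturates.

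**Keywords:** nonlinear coherent states, superposition of coherent states, Wigner negativity, photon statistics

## 1 Introduction

Nonlinear coherent states $|\alpha,f\rangle$ are the eigenstates of a deformed annihilation operator $af(\hat n)$ [1, 2]. Their photon statistics and squeezing can be tuned through $f$. Cat-like states stabilized by nonlinear couplings have been proposed for trapped ions and realized there [3].

Zeng, Ahmad and Liu [4] superposed two standard coherent states $\frac\pi2$ out of phase. Abbasi and Tavassoly [5] extended this to

$$|\psi\rangle\propto|\alpha,f\rangle+e^{i\varphi}|i\alpha,f\rangle .$$

For three choices of $f$ they found numerically that the Wigner function takes negative values, and they reported that the Wigner functions of the components do not.

The usual measure of this effect is $M(\psi)=\int|W_\psi|\,dx\,dp$, whose excess over 1 is twice the negative volume. Kenfack and Życzkowski [6] found that it saturates for ordinary cat states, the limit being $1+2/\pi$, and that it grows roughly as $\sqrt n$ for number states. Later work includes numerical values for superposed squeezed vacua at moderate squeezing [7], plots showing negativity for harmonious states [8], and upper bounds and numerical fits for cubic Gaussian states [9]. To our knowledge, no law giving $M$ for superposed nonlinear coherent states was known.

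Our goal is to prove such a law. Let $F$ be the Fano factor of a component, that is, one plus its Mandel parameter. We show that $M(\psi)$ has the order of $\sqrt{F+1/F}$ once the mean and variance of the photon number exceed 1. When the photon distribution is asymptotically normal,

$$M(\psi)\sim1+\frac2\pi\sqrt{\frac{F+1/F}2}.$$

This holds even if the components are far from Gaussian states. We also treat non-normal distributions and every phase difference in $(0,\pi)$. Finally, we prove the negativity observed in [5] for all positive $f$, and correct the statement made there about the components.

Several of our tools are classical: Hudson's theorem [10], Berry's chord picture [11], Plancherel–Rotach asymptotics [12], weighted $L^2$ bounds for $L^1$ norms [13], and superpositions of coherent states along a line [14].

## 2 Construction of the superposed states

Let $f(n)>0$ and $e_n=nf(n)^2$. The phase of $\alpha$ only rotates phase space, so we take $\alpha>0$ inside the disc of convergence. The normalized component is

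$$u=|\alpha,f\rangle=\sum_nc_n|n\rangle,\qquad c_n\propto\frac{\alpha^n}{\sqrt{e_1\cdots e_n}}.$$

Fix $\theta\in(0,\pi)$, and put $R_\theta=e^{i\theta\hat n}$ and $v=R_\theta u=|\alpha e^{i\theta},f\rangle$. The superposed state is

$$\psi=\frac{u+e^{i\varphi}v}{\mathcal N}=\sum_nd_n|n\rangle,\qquad d_n=\frac{c_n\,(1+e^{i(\varphi+n\theta)})}{\mathcal N},$$

where $\mathcal N$ normalizes it. The states of [5] have $\theta=\pi/2$.

Let $N$ and $V$ be the mean and variance of $P(n)=c_n^2$, and set

$$F=\frac VN,\qquad s=\sqrt{V+1},\qquad\Lambda=\frac{s}{\sqrt{N+1}}+\frac{\sqrt{N+1}}{s}.$$

We use $a=(\hat x+i\hat p)/\sqrt2$ and $\zeta=(x+ip)/\sqrt2$. With $D$ the displacement operator, define

$$W_{u,v}(\zeta)=\tfrac1\pi\langle v|D(2\zeta)(-1)^{\hat n}|u\rangle,\qquad W_u=W_{u,u}.$$

Phase-space norms refer to $dx\,dp$. The phase amplitude of $\chi=\sum\chi_n|n\rangle$ is $A_\chi(t)=\sum\chi_ne^{-int}$.

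We call $f$ **regular**, with constant $K$, if $\delta_n=\ln(e_{n+1}/e_n)$ satisfies

$$0\le\delta_m\le K\left(\delta_n+\frac1n\right)\qquad\text{for }\ \frac n2\le m\le2n.\tag{1}$$

Thus the spectrum $e_n$ is nondecreasing and its growth rate has no abrupt jumps. In particular, (1) holds whenever $n\delta_n$ is nonnegative and bounded.

**Theorem 1.** *There is $C=C(K,\theta)$ such that, for every regular $f$ and all $\alpha$ and $\varphi$,*

$$C^{-1}\Lambda\le M(\psi)\le C\Lambda .$$

**Theorem 2.** *Consider a sequence of such states with $K$ and $\theta$ fixed and $N\to\infty$. The function $f$ and the phase $\varphi$ may vary along it.*

*(a) If $F\to0$, then*

$$M(\psi)\sim\mathcal J:=\frac{\sqrt N}{2\pi^{5/2}}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}|A_\psi(t)|\,|A_\psi(t')|\,|\sin(t-t')|^{1/2}\,dt\,dt' .$$

*If also $V\to\infty$, then*

$$\mathcal J\sim\frac{\sqrt{N\sin\theta}}{2\pi^{5/2}}\Big(\int_{-\pi}^\pi|A_u|\Big)^2.$$

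*(b) Suppose $F\to F_0\in(0,\infty)$ and $(n-N)/\sqrt V$ has limiting density $G^2$, with $G\ge0$. Let $g$ be the state with wave function $(2/F_0)^{1/4}G(\sqrt{2/F_0}\,x)$. Then*

$$M(\psi)\to M(g)+\tfrac2\pi\|W_{g,R_\theta g}\|_1 .$$

*(c) If $F\to\infty$, then*

$$M(\psi)\sim\frac{\sqrt{\sin\theta}}{2\pi^{3/2}}\Big(\sum_{n\ge1}c_n\,n^{-1/4}\Big)^2.$$

*In (c), and in (a) with $V\to\infty$, we have $M(u)=o(M(\psi))$.*

Every sequence with $N\to\infty$ has a subsequence of one of these three types.

**Corollary.** *In the setting of Theorem 2, if $V\to\infty$ and $(n-N)/\sqrt V$ is asymptotically normal, then*

$$M(\psi)\sim1+\frac2\pi\Big[1+\tfrac14\big(F-F^{-1}\big)^2\sin^2\theta\Big]^{1/4}.\tag{2}$$

The last theorem needs no regularity.

**Theorem 3.** *Let $\theta=\pi/2$, let $f$ be any positive function, and let $\alpha>0$ and $\varphi$ be arbitrary.*

*(a) $W_\psi$ takes negative values.*

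*(b) If the photon number in $\psi$ has finite mean $N_\psi$ and variance $V_\psi$, then $M(\psi)\ge c\sqrt{N_\psi/(V_\psi+1)}$ with an absolute constant $c>0$. This order is optimal.*

*(c) If some quadrature has standard deviation $\Delta$ in the state $u$, then*

$$M(\psi)\ge\frac1{4\sqrt{2\pi}\,\Delta}-\frac14 .$$

## 3 Nonclassical properties of the superposed states

Until Section 3.7, $f$ is regular, and the constants in $\lesssim$ and $\asymp$, as well as $c>0$, depend only on $K$ and $\theta$. Auxiliary parameters $L$ and $\varepsilon$ are held fixed along a sequence, and are sent to $\infty$ and $0$ afterwards. It is enough to prove each limit along subsequences.

### 3.1 Photon statistics

The second difference of $\ln P(n)$ is $-\delta_n\le0$, so $P$ is log-concave. Let $n_0$ be a point where it is largest.

**Lemma 1.** *We have $P(n_0)\asymp1/s$, $\ |n_0-N|\lesssim s\lesssim N+1$, $\ |\langle u|v\rangle|\lesssim1/s$, and*

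$$c_n,\ |d_n|\ \lesssim\ s^{-1/2}e^{-c|n-N|/s}.\tag{3}$$

*Proof.* Put $P_0=P(n_0)$ and $m=\lceil2/P_0\rceil$. Normalization forces $P(n_0\pm m)\le P_0/2$, and log-concavity then gives $P(n)\le2P_0\,2^{-|n-n_0|/m}$. Hence $s$ and $|N-n_0|$ are $\lesssim1/P_0$. The inequalities of Chebyshev and Markov give $P_0\gtrsim1/s$ and $P_0\gtrsim1/(N+1)$. This proves the first claims and (3) for $c_n$.

Summation by parts gives $|\sum P(n)e^{in\theta}|\le2P_0/|1-e^{i\theta}|$. For large $s$ it follows that $\mathcal N\ge1$, which proves (3) for $d_n$.

Now let $s$ be bounded. Two consecutive factors $|1+e^{i(\varphi+n\theta)}|$ cannot both be less than $\sin(\theta/2)$, so $\mathcal N\gtrsim c_{n_0\pm1}$. By log-concavity, for $j\ge1$,

$$\frac{c_{n_0\pm j}}{c_{n_0\pm1}}\le\frac{c_{n_0\pm(j-1)}}{c_{n_0}}\lesssim e^{-cj}.$$

Together with $|d_{n_0}|\le1$, this proves (3). ∎

Suppose $s\to\infty$. Then $\mathcal N^2\to2$. Since $c_n$ is monotone on each side of $n_0$, Helly's theorem and (3) give a subsequence along which

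$$\sqrt s\,c_{\lfloor N+s\xi\rfloor}\to G(\xi)\quad\text{in }L^1\text{ and in }L^2.\tag{4}$$

Here $G^2$ is the limiting density of $(n-N)/\sqrt V$.

### 3.2 Quadrature fluctuations

**Lemma 2.** *With $b=a-\sqrt N$, we have $\|(b^\dagger b+1)u\|\lesssim\Lambda^2$.*

*Proof.* Since $\|b^\dagger bu\|^2=\|b^2u\|^2+\|bu\|^2$ and $\|bu\|^2\le\|b^\dagger bu\|$, it suffices to bound $\|b^2u\|$.

Put $\ell=\min(s,N/s)$. If $\ell$ is bounded, then $\Lambda^2\gtrsim N+1$, and the trivial bound $\|b^2u\|\lesssim N+1$ is enough. So assume $\ell$ exceeds a large constant. Then $\Lambda\asymp\sqrt N/\ell$.

Let $\delta$ be the minimum of $\delta_n$ on $I=[2N/3,4N/3]$. On $I$ we have $P(n_0\pm j)\le P(n_0)e^{-\delta j(j-1)/2}$. This interval carries at least half of the probability, so $1\lesssim s^{-1}(1+\delta^{-1/2})$, that is, $\delta\lesssim s^{-2}$. By (1),

$$\delta_n\lesssim s^{-2}+N^{-1}\lesssim\frac1{s\ell}\qquad(n\in I).$$

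Write $r_n=c_{n+1}/c_n$ and $w_n=\sqrt{n+1}\,r_n$. We have $r_{n_0}\le1\le r_{n_0-1}$ and $\ln(r_{n-1}/r_n)=\delta_n/2$. Therefore, for $|n-N|\le s\ell/4$,

$$|w_n-\sqrt N|\lesssim\frac{\sqrt N}\ell\Big(1+\frac{|n-N|}s\Big),\qquad w_n|w_{n+1}-w_n|\lesssim\frac N{s\ell}\le\frac N{\ell^2}.$$

The coefficients of $b^2u$ are

$$\langle n|b^2u\rangle=c_n\big[(w_n-\sqrt N)^2+w_n(w_{n+1}-w_n)\big].$$

By (3), those with $|n-N|\le s\ell/4$ have norm $\lesssim N/\ell^2$. Again by (3), the remaining ones have norm $\lesssim Ne^{-c\ell}\lesssim N/\ell^2$. ∎

We need two consequences when $F\to0$ and $s\to\infty$, so that $\Lambda\sim\sqrt N/s$. First, the identity $\hat n-N=\sqrt{2N}(\hat x-\sqrt{2N})+b^\dagger b$ gives

$$\|(\hat x-\sqrt{2N})u\|\lesssim\frac{s+\Lambda^2}{\sqrt N}=o(\Lambda).\tag{5}$$

Second, we have $\|bu\|\lesssim\Lambda$ and

$$\langle n|bu\rangle=\sqrt N(c_{n+1}-c_n)+(\sqrt{n+1}-\sqrt N)c_{n+1}.$$

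Hence $c_0^2+\sum(c_{n+1}-c_n)^2\lesssim s^{-2}$, where $c_0$ is bounded by (3). Parseval's identity and the Cauchy–Schwarz inequality now give

$$\int_{L/s<|t|\le\pi}|A_u|\lesssim(Ls)^{-1/2},\qquad\int_{-\pi}^\pi|A_u|\asymp s^{-1/2}.\tag{6}$$

The lower bound in (6) is $\int|A_u|\ge2\pi c_{n_0}$.

### 3.3 Wigner function of the superposed states

We use the covariance of $W_{u,v}$ under displacements and linear canonical transformations, and the following standard identities for arbitrary vectors [13]. Here $\hat u=R_{-\pi/2}u$ is the momentum wave function.

$$\int W_{u,v}\overline{W_{u',v'}}=\frac1{2\pi}\langle u'|u\rangle\langle v|v'\rangle,\tag{7}$$

$$2\zeta W_{u,v}=W_{au,v}+W_{u,a^\dagger v},\qquad2xW_{u,v}=W_{\hat xu,v}+W_{u,\hat xv},\tag{8}$$

$$W_{u,v}(x,p)=\frac{e^{-2ixp}}\pi\int\hat u(k)\,e^{2ikx}\,\overline{\hat v(2p-k)}\,dk.\tag{9}$$

For the superposed state,

$$\mathcal N^2W_\psi=W_u+W_v+2\,\mathrm{Re}\,(e^{-i\varphi}W_{u,v}).\tag{10}$$

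By (7) and the Cauchy–Schwarz inequality, changing the states by $o(1)$ in norm changes the Wigner functions by $o(\Lambda)$ in $L^1$ on any set of area $O(\Lambda^2)$. The next lemma controls the rest of the plane.

**Lemma 3.** *For $j=1,2$, let $b_j=a-z_j$, and suppose $\|\chi_j\|\le1$ and $\|(b_j^\dagger b_j+1)\chi_j\|\le R^2$. With $\zeta_0=(z_1+z_2)/2$,*

$$\int_{|\zeta-\zeta_0|>LR}|W_{\chi_1,\chi_2}|\lesssim\frac RL,\qquad\|W_{\chi_1,\chi_2}\|_1\lesssim R.$$

*Proof.* By (8), $2(\zeta-\zeta_0)W_{\chi_1,\chi_2}=W_{b_1\chi_1,\chi_2}+W_{\chi_1,b_2^\dagger\chi_2}$. Applying this twice and using (7) gives $\|(\zeta-\zeta_0)^2W_{\chi_1,\chi_2}\|_2\lesssim R^2$. Outside the disc, use Cauchy–Schwarz against $|\zeta-\zeta_0|^{-2}$. Inside it, use Cauchy–Schwarz against 1. ∎

By Lemma 2, this applies to $u$ and $v$ with $z_1=\sqrt N$, $z_2=\sqrt Ne^{i\theta}$ and $R\asymp\Lambda$.

It also gives the following **strip criterion**. Suppose that, for every $\varepsilon$, the $L^2$ norm of $W_u$ outside some strip of width $\varepsilon\Lambda$ tends to zero. Then $M(u)=o(\Lambda)$. Indeed, within the disc of radius $L\Lambda$ about $\sqrt N$, the strip contributes $O(\sqrt{\varepsilon L}\,\Lambda)$ and its complement contributes $o(\Lambda)$. The exterior of the disc contributes $O(\Lambda/L)$.

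### 3.4 The sub-Poissonian regime

In the next two lemmas, $n_0\to\infty$ is any sequence of integers and $\chi$ is supported on $|n-n_0|=o(\sqrt{n_0})$. Inside the circle of radius $\sqrt{n_0}$ we write

$$\zeta=\sqrt{n_0}\,\cos\tau\,e^{i\omega},\qquad dx\,dp=n_0\sin2\tau\,d\tau\,d\omega .$$

This point is the midpoint of the chord with endpoints at the angles $\omega\pm\tau$.

**Lemma 4.** *Put $B(t)=e^{in_0t}A_\chi(t)$ and $\Phi=n_0(\sin2\tau-2\tau)-\tau+\pi/4$. Uniformly for $\tau$ in compact subsets of $(0,\pi/2)$,*

$$W_\chi=\frac{\mathrm{Re}\big[e^{i\Phi}B(\omega+\tau)\overline{B(\omega-\tau)}\big]+o\big((\sum|\chi_n|)^2\big)}{\pi^{3/2}\sqrt{n_0\sin2\tau}}.$$

*Proof.* For real $\gamma$, the number $\langle n|D(\gamma)(-1)^{\hat n}|m\rangle$ is the coefficient of $z^n$ in $\sqrt{n!/m!}\,e^{-\gamma^2/2+\gamma z}(\gamma-z)^m$. Take $\gamma=2\sqrt{n_0}\cos\tau$ and apply Cauchy's formula on $|z|=\sqrt{n_0}$. The prefactor $\sqrt{n!/m!}\,n_0^{(m-n)/2}$ tends to 1, and the remaining integral is

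$$\frac1{2\pi}\int_{-\pi}^\pi e^{n_0S(\sigma)}(2\cos\tau-e^{i\sigma})^{m-n_0}e^{-i(n-n_0)\sigma}\,d\sigma,$$

where

$$S(\sigma)=2\cos\tau\,(e^{i\sigma}-\cos\tau)+\ln(2\cos\tau-e^{i\sigma})-i\sigma .$$

With $q=|2\cos\tau-e^{i\sigma}|^2$ we have $\mathrm{Re}\,S=\frac12(1-q+\ln q)\le0$, with equality only at $\sigma=\pm\tau$. Moreover,

$$S(\tau)=i(\sin2\tau-2\tau),\qquad S'(\tau)=0,\qquad-S''(\tau)=2\sin2\tau\;e^{i(2\tau-\pi/2)}.$$

At $\sigma=\tau+\xi/\sqrt{n_0}$, the other two factors equal $e^{-i(m+n-2n_0)\tau+o(|\xi|)}$. The point $-\tau$ gives the complex conjugate contribution. Laplace's method and rotation covariance therefore give, uniformly in $m$ and $n$,

$$W_{|m\rangle,|n\rangle}=e^{i(n-m)\omega}\,\frac{\cos\big(n_0\sin2\tau-(m+n+1)\tau+\frac\pi4\big)+o(1)}{\pi^{3/2}\sqrt{n_0\sin2\tau}}.$$

Multiply by $\chi_m\overline{\chi_n}$ and sum. ∎

**Lemma 5.** *Let $\|\chi\|=1$. Under the probability measure $2\pi W_\chi^2\,dx\,dp$, each moment of $\rho=|\zeta|^2/n_0$ differs by $o(1)$ from the same moment of $\cos^2\frac{t-t'}2$. Here $t$ and $t'$ are independent with density $|A_\chi|^2/2\pi$.*

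*Proof.* By (7), the map $W_{\chi,\chi'}\mapsto A_\chi(t)\overline{A_{\chi'}(t')}$ extends to a multiple of an isometry. On vectors supported near $n_0$, the operators $a/\sqrt{n_0}$ and $a^\dagger/\sqrt{n_0}$ multiply the phase amplitude by $e^{it}$ and $e^{-it}$, up to $o(1)$ in norm. By (8), multiplication by $(\zeta/\sqrt{n_0})^j$ thus corresponds to multiplication by $((e^{it}+e^{it'})/2)^j$, up to $o(1)$. Take squared norms. ∎

*Proof of Theorem 2(a).* Now $n_0$ is again the maximum point of $P$. We have $s=o(\sqrt N)$ and $\Lambda\sim\sqrt N/s$. Truncate $\psi$ to a window about $n_0$ that is much wider than $s$ and much narrower than $\sqrt N$. By (3), this changes $\psi$ by $o(1)$ in norm and $A_\psi$ by $o(\sqrt s)$ uniformly. Also $|B|\le\sum|d_n|\lesssim s^{1/2}$ and $|B'|\lesssim s^{3/2}$.

Let $\Omega$ be a rectangle in $(\tau,\omega)$ with sides of order $1/s$, and with $\tau$ in a compact subset of $(0,\pi/2)$. Its phase-space area is $O(\Lambda^2)$. On $\Omega$ the derivative $\Phi'=-4n_0\sin^2\tau-1$ has order $N$. During one period of $e^{i\Phi}$, the product $B(\omega+\tau)\overline{B(\omega-\tau)}$ changes by only $O(s^2/N)=o(s)$. We may therefore replace $|\cos|$ by its mean $2/\pi$ in Lemma 4, which gives

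$$\int_\Omega|W_\psi|=\frac{2\sqrt N}{\pi^{5/2}}\int_\Omega|A_\psi(\omega+\tau)A_\psi(\omega-\tau)|\sqrt{\sin2\tau}\,d\tau\,d\omega+o(\Lambda).\tag{11}$$

Over the full range $0<\tau<\pi/2$, $0\le\omega<2\pi$, the main term equals $\mathcal J$. It remains to choose $\Omega$.

*Bounded $s$.* Take $\Omega=\{\varepsilon\le\tau\le\pi/2-\varepsilon\}$. The remaining contributions to $M(\psi)$ are as follows.

- The rest of the disc $\rho\le1+\varepsilon$ has area $O(\varepsilon N)$ and contributes $O(\sqrt{\varepsilon N})$.
- On $1+\varepsilon<\rho<L^2$, the $L^2$ norm of $W_\psi$ tends to zero, by Lemma 5 applied to high moments. This region contributes $o(\sqrt N)$.
- The region $\rho>L^2$ contributes $O(\sqrt N/L)$, by (3) and Lemma 3 with $z_1=z_2=0$.

The part of $\mathcal J$ outside $\Omega$ is $O(\varepsilon\sqrt N)$. Hence $M(\psi)=\mathcal J+o(\Lambda)$. Since $|A_\psi|$ is bounded and $\int|A_\psi|^2=2\pi$, we also have $\mathcal J\asymp\sqrt N\asymp\Lambda$.

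*The case $s\to\infty$.* Take $\Omega=\{|\tau-\theta/2|\le L/s,\ |\omega-\theta/2|\le L/s\}$. It contains a disc of radius $\gtrsim L\Lambda$ about $\sqrt N(1+e^{i\theta})/2$. By (5), (7) and (8), $\|(x-\sqrt{2N})W_u\|_2=o(\Lambda)$. The strip criterion gives $M(v)=M(u)=o(\Lambda)$. By (10) and Lemma 3, the complement of $\Omega$ contributes $O(\Lambda/L)+o(\Lambda)$ to $M(\psi)$.

To evaluate $\mathcal J$, write $\mathcal NA_\psi(t)=A_u(t)+e^{i\varphi}A_u(t-\theta)$. By (6), this function is concentrated in two peaks, at $0$ and at $\theta$. The weight $|\sin(t-t')|^{1/2}$ tends to $0$ when $t$ and $t'$ lie in the same peak, and to $\sqrt{\sin\theta}$ when they lie in different peaks. So all but $O(\Lambda/\sqrt L)+o(\Lambda)$ of $\mathcal J$ comes from $\Omega$, and

$$\mathcal J\sim\frac{\sqrt{N\sin\theta}}{2\pi^{5/2}}\Big(\int|A_u|\Big)^2\asymp\Lambda .$$

Together with (11), this completes the proof. ∎

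### 3.5 The Poissonian and super-Poissonian regimes

Let $N\to\infty$ with $F$ bounded below. Put $\lambda=s/\sqrt N$ and $x_0=\sqrt{2N}$. Along a subsequence, (4) holds, $\lambda\to\lambda_0\in(0,\infty]$ and $s/N\to\nu\in[0,\infty)$.

In the limit, the variables $\xi=(n-N)/s$ and $y=(\sqrt{2n}-x_0)/\lambda$ are related by

$$y=\frac{\sqrt2}\nu\big(\sqrt{1+\nu\xi}-1\big),$$

which is read as $y=\xi/\sqrt2$ when $\nu=0$. Define $h(y)=G(\xi)(d\xi/dy)^{1/2}$. This is a nonnegative unit vector in $L^2(Y)$, where $Y=(-\sqrt2/\nu,\infty)$.

**Lemma 6.** *The wave function of $u$ differs by $o(1)$ in $L^2$ from $\tilde u(x)=\lambda^{-1/2}h((x-x_0)/\lambda)$.*

*Proof.* Let $E$ be real and continuous, with compact support in $Y$. Form the superposition of standard coherent states

$$u_E=\int\lambda^{-1/2}E\Big(\frac{x'-x_0}\lambda\Big)\,\big|x'/\sqrt2\big\rangle\,dx' .$$

Put $k_0(x)=\pi^{-1/4}e^{-x^2/2}$. The wave function of $u_E$ is $\lambda^{-1/2}H_\lambda((x-x_0)/\lambda)$, where $H_\lambda=\lambda k_0(\lambda\,\cdot)*E$. The functions $H_\lambda$ converge uniformly and in $L^2$ to a limit $H$.

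For $x'>0$, the function $K_n(x')=\langle n|x'/\sqrt2\rangle$ is largest at $\sqrt{2n}$ and satisfies $(\ln K_n)''\le-\frac12$. Stirling's formula and dominated convergence give $(2n)^{1/4}K_n(\sqrt{2n}+\cdot)\to k_0$ in $L^1$. Therefore

$$\langle n|u_E\rangle=\lambda^{-1/2}(2n)^{-1/4}\big(H(y)+o(1)\big)=s^{-1/2}(dy/d\xi)^{1/2}\big(H(y)+o(1)\big),$$

uniformly for $y$ in compact subsets of $Y$. Outside a large compact subset, the coefficients $c_n$ have small norm. So (4) gives $\langle u_E|u\rangle\to\int Hh$.

The possible limits $H$ are dense among the real functions in $L^2(Y)$. If $\lambda_0=\infty$, this is because $H$ is a fixed multiple of $E$. If $\lambda_0<\infty$, it is because $Y=\mathbb R$ and the Fourier transform of $k_0$ has no zeros. Letting $H$ approach $h$, we obtain $\langle\tilde u|u\rangle\to1$. ∎

*Proof of Theorem 2(b).* Here $\nu=0$ and $\Lambda$ is bounded. Lemma 6 says that $u'=D(-\sqrt N)u$ tends to $g$. By (7) and Lemmas 2 and 3, $W_{u'}\to W_g$ and $W_{u',R_\theta u'}\to W_{g,R_\theta g}$ in $L^1$.

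The three terms of (10) are obtained from $W_{u'}$, $W_{R_\theta u'}$ and $W_{u',R_\theta u'}$ by translation to $\sqrt N$, $\sqrt Ne^{i\theta}$ and their midpoint. These centres separate, so the $L^1$ norms add in the limit. The third term also acquires a plane wave whose wave number tends to infinity. Expanding $|\cos|$ in its Fourier series and using the Riemann–Lebesgue lemma produces the factor $2/\pi$. Since $\mathcal N^2\to2$, the claim follows. ∎

*Proof of Theorem 2(c).* Here $\Lambda\sim\lambda\to\infty$. We have $W_{\tilde u}(x,p)=W_h((x-x_0)/\lambda,\lambda p)$, whose $L^2$ norm outside $|p|\le1$ tends to zero. The strip criterion gives $M(u)=o(\Lambda)$, so only the last term of (10) matters.

Apply the shear $U=\exp(\frac i2\hat p^2\cot\theta)$ to both components. This only changes phase-space coordinates, preserving area. The operator $R_{-\pi/2}UR_\theta$ has the symplectic matrix

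$$\begin{pmatrix}\sin\theta&\cos\theta\\0&1/\sin\theta\end{pmatrix}=\begin{pmatrix}\sin\theta&0\\0&1/\sin\theta\end{pmatrix}\begin{pmatrix}1&\cot\theta\\0&1\end{pmatrix}.$$

Up to a constant phase, it is therefore $U^{-1}$ followed by a dilation.

The momentum distribution of $\tilde u$ concentrates at zero, so $\|U^{\pm1}\tilde u-\tilde u\|\to0$. Thus, up to $o(1)$ and a constant phase, $Uu$ has position wave function $\tilde u$, and $Uv$ has momentum wave function

$$\tilde u_\theta(p)=(\sin\theta)^{-1/2}\,\tilde u(p/\sin\theta).$$

Insert these in (9), and replace $\tilde u_\theta(2p-k)$ by $\tilde u_\theta(2p)$. By Plancherel's theorem, the squared $L^2$ error is a constant times the average of $\|\tilde u_\theta(\cdot-k)-\tilde u_\theta\|^2$ over the momentum distribution of $\tilde u$. This tends to zero. Hence, up to a constant phase,

$$W_{Uu,Uv}=\sqrt{2/\pi}\;e^{-2ixp}\,\tilde u(2x)\,\tilde u_\theta(2p)+o(1)\quad\text{in }L^2.$$

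The error is also $o(\Lambda)$ in $L^1$. On a disc of radius $L\Lambda$ about the midpoint this follows from Cauchy–Schwarz. Outside it, the left side is controlled by Lemma 3, and the explicit term by

$$\int h=2^{-1/4}\int G(\xi)(1+\nu\xi)^{-1/4}\,d\xi<\infty .$$

Substitute $2x=x_0+\lambda y$ and $2p=(x_0+\lambda y')\sin\theta$. For fixed $y'\in Y$, the phase $2xp$ is linear in $y$ with slope tending to infinity. So $|\cos|$ again averages to $2/\pi$, and dominated convergence gives

$$M(\psi)\sim\frac2\pi\sqrt{\frac2\pi}\;\frac{\lambda\sqrt{\sin\theta}}4\Big(\int h\Big)^2\asymp\Lambda .$$

Finally, (3) and (4) give $\sum_{n\ge1}c_n(2n)^{-1/4}\sim\sqrt\lambda\int h$, which is the stated formula. ∎

### 3.6 Arbitrary amplitudes and normal statistics

*Proof of Theorem 1.* If the theorem failed, there would be a sequence with $M(\psi)/\Lambda$ tending to $0$ or $\infty$.

If $N$ is bounded along a subsequence, then $\Lambda\asymp1$ there. Also $1\le M(\psi)\lesssim1$, by (3) and Lemma 3 with $z_1=z_2=0$. Otherwise, some subsequence falls under a case of Theorem 2, and in each case we showed that $M(\psi)/\Lambda$ stays bounded above and below. Both alternatives are contradictions. ∎

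*Proof of the Corollary.* Here $G(\xi)=(2\pi)^{-1/4}e^{-\xi^2/4}$.

If $F\to0$, then (4), (6) and the positivity of the Fourier transform of $G$ give $\int|A_u|\sim2\pi G(0)/\sqrt s$. Hence $M(\psi)\sim\frac{\sqrt2}\pi\sqrt{\sin\theta/F}$.

If $F\to\infty$, then $\nu=0$ because $G>0$ everywhere. Theorem 2(c) gives $M(\psi)\sim\frac{\sqrt2}\pi\sqrt{F\sin\theta}$. Both results agree with (2).

If $F\to F_0$, then $g$ is Gaussian with covariance matrix $\Sigma=\frac12\,\mathrm{diag}(F_0,1/F_0)$, and $M(g)=1$. Let $g'=R_\theta g$, with covariance matrix $\Sigma'$. By (7), $|W_{g,g'}(\zeta)|^2=\frac2\pi(W_g*W_{g'})(2\zeta)$. Integrating the square root gives

$$\|W_{g,g'}\|_1=\det(\Sigma+\Sigma')^{1/4}=\Big[1+\tfrac14(F_0-F_0^{-1})^2\sin^2\theta\Big]^{1/4}.\qquad∎$$

### 3.7 Arbitrary nonlinearity functions

We now prove Theorem 3, so $\theta=\pi/2$.

*Proof of (a).* Hudson's theorem [10] states that a pure state with nonnegative Wigner function is Gaussian. Its Bargmann function is then the exponential of a polynomial of degree at most two.

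Suppose $W_\psi\ge0$. Then $d_0\ne0$, and the numbers $m_n=\sqrt{n!}\,e^{-in\pi/4}d_n/d_0$ satisfy

$$\sum_n\frac{m_nz^n}{n!}=e^{\mu_1z+\mu_2z^2/2},\qquad m_{n+1}=\mu_1m_n+n\mu_2m_{n-1}.$$

Each $m_n$ is real and has the sign of $\cos(\frac\varphi2+\frac{n\pi}4)/\cos\frac\varphi2$. In particular, $\mu_1$ and $\mu_2$ are real. Since $m_4=\mu_1^4+6\mu_1^2\mu_2+3\mu_2^2$ is negative, we must have $\mu_2<0$.

There are arbitrarily large $n$ with $m_{n-1}\ge0$ and $m_n,m_{n+1},m_{n+2}>0$. For these, the recurrence gives $\mu_1m_n\ge m_{n+1}$ and $\mu_1m_{n+1}\ge(n+1)|\mu_2|m_n$. Hence $\mu_1^2\ge(n+1)|\mu_2|$, which is impossible for large $n$. ∎

*Proof of (b).* Put $s_\psi=\sqrt{V_\psi+1}$, and suppose that $M(\psi)s_\psi/\sqrt{N_\psi}\to0$ along a sequence. Since $M\ge1$, we have $s_\psi=o(\sqrt{N_\psi})$. Let $n_0=\lfloor N_\psi\rfloor$, and let $\chi$ be the normalized truncation of $\psi$ to $|n-N_\psi|\le16s_\psi$. Then

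$$\|\psi-\chi\|\le\tfrac18,\qquad\Big(\sum|\chi_n|\Big)^2\le33s_\psi .$$

The product $\overline{\chi_n}\chi_{n+2}$ is a nonnegative multiple of $-i\sin(\varphi+n\pi/2)$, and this sine changes sign under $n\to n+2$. The terms of one sign involve disjoint pairs $\{n,n+2\}$, so their moduli sum to at most $\frac12$. Hence $|\sum\overline{\chi_n}\chi_{n+2}|\le\frac12$.

By Lemma 5, the mean of $\rho(1-\rho)$ is

$$\tfrac18\Big(1-\Big|\sum\overline{\chi_n}\chi_{n+2}\Big|^2\Big)+o(1)\ \ge\ \tfrac3{32}-o(1).$$

The function $\rho(1-\rho)$ is at most $\frac14$ everywhere, and at most $\frac1{32}$ off the annulus $\frac1{32}\le\rho\le\frac{31}{32}$. So this annulus has probability at least $\frac14-o(1)$.

Let $T$ equal $W_\chi$ on the annulus and zero elsewhere. By (7) and Lemma 4,

$$\|T\|_2\ge\frac{\frac12-o(1)}{\sqrt{2\pi}},\qquad\|W_\psi-W_\chi\|_2\le\frac1{4\sqrt{2\pi}},\qquad\|T\|_\infty\lesssim\frac{s_\psi}{\sqrt{N_\psi}}.$$

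Therefore

$$M(\psi)\|T\|_\infty\ge\int W_\psi T\ge\|T\|_2\big(\|T\|_2-\|W_\psi-W_\chi\|_2\big)\gtrsim1,$$

a contradiction.

For optimality, take any regular $f$ with $N$ large and $s^2\le N$. By (3), $N_\psi\asymp N$ and $s_\psi\lesssim s$. Theorem 1 then gives $M(\psi)\lesssim\sqrt{N_\psi}/s_\psi$. ∎

*Proof of (c).* After a rotation, the given quadrature is $\hat x$. Cauchy–Schwarz with the weight $\Delta^2+(x-\langle\hat x\rangle)^2$ gives $\|u\|_{L^1}^2\le2\pi\Delta$. Since $\hat v=u$, formula (9) and the Fourier integral give

$$\|W_{u,v}\|_\infty\le\sqrt{2/\pi}\,\Delta,\qquad|\langle u|v\rangle|\le\sqrt{2\pi}\,\Delta .$$

Pairing $W_\psi$ with $W_{u,v}$ in (7), we obtain

$$\sqrt{2/\pi}\,\Delta\,M(\psi)\ge\frac{|1+e^{i\varphi}\langle u|v\rangle|^2}{2\pi\mathcal N^2}\ge\frac{\mathcal N^2}{8\pi}\ge\frac{1-\sqrt{2\pi}\,\Delta}{4\pi}.\qquad∎$$

## 4 Some physical realizations

Two simple criteria will be used. First, if $W_u\ge0$, then by Hudson's theorem the logarithm of the Bargmann function of $u$ has no cubic term. This requires

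$$\mathcal D:=\frac1{f(2)f(3)}-\frac3{f(1)f(2)}+\frac2{f(1)^2}=0.\tag{12}$$

Second, suppose that $\delta_{n_0}\to0$, that $n_0^2\delta_{n_0}\to\infty$, and that $\delta_n\sim\delta_{n_0}$ uniformly for $|n-n_0|\le L\delta_{n_0}^{-1/2}$, for every $L$. On these ranges,

$$\ln\frac{P(n_0+j)}{P(n_0)}=-\tfrac12\delta_{n_0}j^2+o(1).$$

Log-concavity controls the tails. So the photon distribution is asymptotically normal, and (2) holds with

$$F\sim\frac1{n_0\delta_{n_0}}.\tag{13}$$

### 4.1 Harmonious states

Here $f(n)=n^{-1/2}$, so $\delta_n=0$, $c_n=\sqrt{1-\alpha^2}\,\alpha^n$ and $F=N+1$. Theorem 1 gives $M(\psi)\asymp\sqrt{N+1}$ for all $\alpha$ and $\varphi$.

As $\alpha\to1$, we have $\sum c_nn^{-1/4}\sim2^{3/4}\Gamma(\frac34)N^{1/4}$. Theorem 2(c) gives

$$M(\psi)\sim\frac{\sqrt2\,\Gamma(\frac34)^2}{\pi^{3/2}}\sqrt{N\sin\theta}.$$

The constant is about $0.381$. Each component has $M(u)=o(\sqrt N)$, so the leading term comes entirely from interference.

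### 4.2 $SU(1,1)$ coherent states

For $f(n)=(n+2\kappa-1)^{-1/2}$ with $\kappa\ge\frac12$, we have $0\le\delta_n\le1/n$. Theorem 1 thus holds uniformly in $\kappa$. The photon distribution is negative binomial, with $N=2\kappa\alpha^2/(1-\alpha^2)$ and $F=1+N/2\kappa$.

Fix $\kappa$ and let $\epsilon=1-\alpha^2\to0$. Then

$$\sum_{n\ge1}c_nn^{-1/4}\sim\frac{\epsilon^\kappa}{\sqrt{\Gamma(2\kappa)}}\,\Gamma(\kappa+\tfrac14)\Big(\frac2\epsilon\Big)^{\kappa+1/4}.$$

Theorem 2(c) and the duplication formula give

$$M(\psi)\sim\frac{\Gamma(\kappa+\frac14)^2}{\pi\sqrt\kappa\;\Gamma(\kappa)\,\Gamma(\kappa+\frac12)}\sqrt{N\sin\theta}.$$

For the components, put $j(k)=k+\frac12-\sqrt{k(k+1)}$, which is positive and decreasing. Then (12) gives $\mathcal D=3j(2\kappa)-j(2\kappa+1)>0$. So, contrary to [5], **the components have Wigner functions with negative values for every $\alpha\ne0$.** This includes the harmonious case $\kappa=\frac12$, in agreement with the plots in [8].

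### 4.3 Center of mass motion of a trapped ion

Here $f(n)=L_n^1(\eta^2)/[(n+1)L_n^0(\eta^2)]$, where $\eta$ is the Lamb–Dicke parameter. The quantity $\mathcal D$ is a rational function of $\eta^2$ with expansion $\eta^4/3+O(\eta^6)$. The components are therefore Wigner negative, except possibly for finitely many $\eta$.

This $f$ changes sign at large $n$, and the sums in [5] were cut off. We also use a cutoff. Fix $y_*$ below the first zero of the Bessel function $J_0$, put $n_*=\lfloor y_*^2/4\eta^2\rfloor$, and set $f(n)=f(n_*)$ for $n>n_*$.

The Laguerre recurrences give $f(0)=1$ and, for $n<n_*$,

$$(n+2)f(n+1)=1+\frac{(n+1)f(n)}{1-\eta^2f(n)}.\tag{14}$$

Write $y=2\eta\sqrt n$ and $\Theta(y)=J_1(y)/J_0(y)$. As $\eta\to0$, the Mehler–Heine formula [12, Theorem 8.1.3] gives $f(n)=2\Theta(y)/y+o(1)$ uniformly for $n\le n_*$. In particular, $f$ is bounded.

For $f(n)\ge1$, the value of $f(n+1)$ given by (14) increases with both $n$ and $f(n)$. By induction, $f$ is nondecreasing. Rewriting (14) as

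$$(n+2)\big(f(n+1)-f(n)\big)=1-f(n)+\frac{(n+1)\eta^2f(n)^2}{1-\eta^2f(n)}$$

shows that $n\delta_n$ is bounded. So $f$ is regular, uniformly for small $\eta$. The same identity gives $n\delta_n\to y(\Theta+\Theta^{-1})-1$, locally uniformly for $0<y<y_*$.

Now let $\eta\to0$ with $\alpha\eta=r<\Theta(y_*)$ fixed. Since $\eta^2e_n\to\Theta(y)^2$ and $\Theta$ is increasing, the photon distribution peaks where $\Theta(y)=r$. By (13) and (2),

$$M(\psi)\to1+\frac2\pi\Big[1+\tfrac14(\beta-\beta^{-1})^2\sin^2\theta\Big]^{1/4},\qquad\beta=y\Big(r+\frac1r\Big)-1.\tag{15}$$

Discarding all terms with $n>n_*$ gives the same limit. Indeed, by (3) the discarded vector $\chi$ has $\|(\hat n+1)\chi\|\lesssim Ne^{-c'\sqrt N}$ for some $c'>0$. By Lemma 3 its effect on $M$ tends to zero.

### 4.4 Other spectra

Suppose $\delta_n\ge0$ and $n\delta_n\to\beta\in(0,\infty)$. By (13), the limit of $M(\psi)$ as $\alpha\to\infty$ is the expression in (15) with this $\beta$. Standard coherent states have $\beta=1$ and give $1+2/\pi$. Quadratic spectra, such as those of the Barut–Girardello and Pöschl–Teller states, have $\beta=2$. At $\theta=\pi/2$ they give $1+\sqrt5/\pi$.

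For the $q$-deformed oscillator, $e_n=\sinh(\gamma n)/\sinh\gamma$ and $\gamma\le\delta_n\le\gamma+1/n$. It is regular with $K=2$ for all $\gamma>0$. For fixed $\gamma$ the variance stays bounded, so $M(\psi)\asymp\sqrt{N+1}$. If $\gamma\to0$ and $\gamma N\to\infty$, then $M(\psi)\sim\frac{\sqrt2}\pi\sqrt{\gamma N\sin\theta}$.

## 5 Summary and Conclusion

For regular nonlinearity functions, we have determined the Wigner $L^1$ norm of two superposed nonlinear coherent states up to constant factors at all amplitudes. At large photon number we have found its exact leading term.

A departure from Poissonian statistics in either direction raises the negativity, and for normal photon distributions (2) is symmetric under $F\to1/F$. In (2), in the super-Poissonian regime, and in the sub-Poissonian regime with diverging variance, the leading term is largest at the phase difference $\frac\pi2$.

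At that phase difference, negativity occurs for every positive $f$. Strongly sub-Poissonian statistics of the superposition, or strong squeezing of a component, forces it to be large.

The constants in Theorems 1 and 3(b) come from compactness arguments and are not explicit. Our upper bounds need condition (1), and the trapped-ion limit concerns the model cut off before the first sign change of $f$.

## References

[1] R. L. de Matos Filho and W. Vogel, Phys. Rev. A **54** (1996) 4560.

[2] V. I. Man'ko, G. Marmo, E. C. G. Sudarshan and F. Zaccaria, Phys. Scr. **55** (1997) 528.

[3] I. Rojkov, M. Simoni, E. Zapusek, F. Reiter and J. Home, arXiv:2407.18087; M. Simoni et al., arXiv:2509.05734.

[4] R. Zeng, M. A. Ahmad and S. Liu, Opt. Commun. **271** (2007) 162.

[5] O. Abbasi and M. K. Tavassoly, arXiv:0907.0083.

[6] A. Kenfack and K. Życzkowski, J. Opt. B **6** (2004) 396.

[7] H. Azuma, W. J. Munro and K. Nemoto, arXiv:2511.03204.

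[8] M. C. de Freitas and V. V. Dodonov, arXiv:2211.06256.

[9] M. Arnhem, V. Crescimanna, G. Patera and S. De Bièvre, arXiv:2610.10073.

[10] R. L. Hudson, Rep. Math. Phys. **6** (1974) 249.

[11] M. V. Berry, Phil. Trans. R. Soc. A **287** (1977) 237.

[12] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[13] K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.

[14] J. Janszky and A. V. Vinogradov, Phys. Rev. Lett. **64** (1990) 2771.
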